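\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SY}{\mathbb S}
\newcommand{\calD}{\mathcal D}
\newcommand{\calK}{\mathcal K}
\newcommand{\mi}{\mathbf i}
\newcommand{\mj}{\mathbf j}
\newcommand{\mk}{\mathbf k}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[The conformal angle of minimal annuli in $\SY^2\times\R$]
{The conformal angle of properly embedded minimal annuli in $\SY^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

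\begin{abstract}
Hauswirth, Kilian and Schmidt proved by deforming spectral curves that every
properly embedded minimal annulus in $\SY^2\times\R$ is foliated by circles.
We give a short proof by the maximum principle. The conformal angle between two
points of a level curve solves an elliptic equation in three variables with no
lower order terms, and this forces it to vanish. The proof uses neither
integrable systems nor the curvature estimate of Meeks and Rosenberg.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The product of a great circle with $\R$ is a properly embedded minimal annulus in
$\SY^2\times\R$. It can be deformed into the rotational unduloids of Pedrosa and
Ritor\'e \cite{PR}, and into the helicoids of Rosenberg \cite{Ro}. All these
surfaces belong to a two-parameter family, found by Hauswirth \cite{Ha} and by
Meeks and Rosenberg \cite{MR}, whose members meet each horizontal sphere in a
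circle. They are the counterparts of Riemann's minimal surfaces in $\R^3$, whose
uniqueness Meeks, P\'erez and Ros \cite{MPR} established with the KdV hierarchy.

In a conformal coordinate $z=x+\mi y$ for which $y$ is the height, a minimal
surface in $\SY^2\times\R$ has metric $\cosh^2\omega\,|dz|^2$, where
\begin{equation}\label{eq:sinh}
\Delta\omega+\sinh\omega\cosh\omega=0,\qquad \Delta=\partial_x^2+\partial_y^2 .
\end{equation}
Its level curves have geodesic curvature $k_g=-\omega_y/\cosh\omega$. They are
arcs of circles exactly when Shiffman's Jacobi field $\cosh\omega\,\partial_xk_g$
vanishes \cite{Sh,Ha}. The solutions of \eqref{eq:sinh} with this property were
expressed in elliptic functions by Abresch \cite{Ab}, and the corresponding
minimal surfaces were determined in \cite{Ha}. We keep the terminology of
\cite{HKS}.

\begin{definition}
An embedded minimal annulus in $\SY^2\times\R$ is called an Abresch annulus if
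its horizontal sections foliate it by curves of constant geodesic curvature.
\end{definition}

Here an annulus is a surface diffeomorphic to $\SY^1\times\R$. Meeks and Rosenberg
conjectured that there are no other properly embedded minimal annuli. Hoffman and
White \cite{HW} treated annuli containing a vertical line, and Hauswirth, Kilian
and Schmidt \cite{HKS} settled the conjecture. We give a new proof of their result.

\begin{maintheorem}
Every properly embedded minimal annulus in $\SY^2\times\R$ meets each sphere
$\SY^2\times\{t\}$ transversally in a round circle. Thus it is an Abresch annulus.
\end{maintheorem}

The proof in \cite{HKS}, the only one we know of, starts from the curvature
estimate of \cite{MR}, which rests on Colding--Minicozzi theory. It shows that the
annulus has finite type and, building on \cite{HKS1}, deforms its spectral data to
those of the flat annulus, through singular spectral curves and without losing
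embeddedness. Finally it shows that the Abresch family is isolated.

We work on the given annulus and do not deform it. Take two points of one level
curve, and the circle through both which is tangent to the curve at the first.
Let $\Theta$ be the signed angle between this circle and the curve at the second
point. This is the \emph{conformal angle} of Doyle and Schramm, studied for knots
by Langevin and O'Hara \cite{LO}. It is a two-point version of Shiffman's field,
which is its leading coefficient as the two points merge. Our main observation is
that $\Theta$ is annihilated by an elliptic operator $L$ which, unlike the Jacobi
operator, has no term of order zero. So $\Theta$ vanishes as soon as it grows
sublinearly with the height. To control the growth we apply the same operator to
the logarithm of the chord length. The result is the energy density of the
projection to $\SY^2$, so a lower bound on chords gives an upper bound on area.

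The use of a two-point maximum principle to exploit embeddedness follows Brendle's
proof of the Lawson conjecture \cite{Br}, which uses a different function. Pairs
of points confined to one level set occur in the work of Rosay--Rudin and
Weinkove on convexity, see \cite{We}. Our lower bound on chords combines the
doubling of variables of Ishii and Lions \cite{IL} with a coupling of tangent
planes of the kind used by Neel \cite{Ne} for Brownian motions on minimal surfaces.

Section~\ref{sec:proof} collects the results of the later sections and deduces the
Main Theorem from them. Sections~\ref{sec:frame}--\ref{sec:area} prove these
results, one step in each section.

\section{Proof of the Main Theorem}\label{sec:proof}

Throughout, $A$ is a properly embedded minimal annulus, $\SY^2$ is the unit sphere
of $\R^3$, and $C$ denotes positive constants which depend only on $A$. We rely on
textbook results alone. The main one is Hopf's maximum principle
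\cite[Theorem 3.5]{GT}: if $L=\sum a^{jk}\partial_j\partial_k$ has continuous
positive definite coefficients on a connected open set, then a $C^2$ function $v$
with $Lv\ge0$ which attains its maximum there is constant.

\medskip
\noindent{\bf Section~\ref{sec:frame}. Parametrization.}
The annulus has a conformal parametrization
$X(z)=(G(z),y)$, $z=x+\mi y\in\C/\tau\Z$, with $\tau>0$
(Proposition~\ref{prop:param}). The level curves $x\mapsto G(x,y)$ are therefore
simple, closed and regular. We write $\calK(y)$ for their total curvature as
curves in $\R^3$.

\medskip
\noindent{\bf Section~\ref{sec:angle}. The conformal angle.}
Pairs of points at the same height are parametrized by
\[
\calD=\{(x_1,x_2,y)\in\R^3\mid 0\le x_2-x_1\le\tau\}\,/\,\Z(\tau,\tau,0).
\]
This is the product of a compact annulus with the $y$-axis, and its boundary
consists of the pairs of coincident points. We construct a smooth function
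$\Theta:\calD\to\R$ and, on the interior of $\calD$, an operator
\begin{equation}\label{eq:L}
L=\partial_{x_1}^2+2\kappa\,\partial_{x_1}\partial_{x_2}+\partial_{x_2}^2+\partial_y^2
\end{equation}
with $\kappa$ smooth and $|\kappa|<1$, such that
\begin{equation}\label{eq:summary}
\Theta|_{\partial\calD}=0,\qquad L\Theta=0,\qquad |\Theta(x_1,x_2,y)|\le3\,\calK(y)
\end{equation}
(Lemma~\ref{lem:angle}, Theorem~\ref{thm:identity} and Lemma~\ref{lem:total}).
If $\Theta\equiv0$, the level curves are circles (Lemma~\ref{lem:circles}).

\medskip
\noindent{\bf Section~\ref{sec:chords}. Chords.}
Two points of a level curve whose parameters are at least $\tau/4$ apart can
approach each other at most exponentially fast in $|y|$
(Proposition~\ref{prop:chord}).

\medskip
\noindent{\bf Section~\ref{sec:area}. Area and total curvature.}
It follows that the area of $A$ between the heights $t-2$ and $t+2$ is at most
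$C(1+|t|)$, and then (Proposition~\ref{prop:curv}) that
\begin{equation}\label{eq:sublinear}
\int_{t-1}^{t+1}\calK(y)\,dy\le C(1+|t|)^{3/4}\qquad\text{for all }t\in\R .
\end{equation}

\medskip
\noindent{\bf Proof of the Main Theorem.}
Let $m\ge0$ be the maximum of $\Theta$ on $\calD\cap\{y=0\}$, and let
$\varepsilon>0$. By \eqref{eq:sublinear} there are arbitrarily large heights $t$
with $3\calK(t)\le\varepsilon t$. For such $t$, \eqref{eq:summary} shows that
$\Theta-\varepsilon y\le m$ on the boundary of the compact set
$\calD\cap\{0\le y\le t\}$. Since $L(\Theta-\varepsilon y)=0$, this inequality
also holds inside. Letting $t\to\infty$ and then $\varepsilon\to0$ gives
$\Theta\le m$ for $y\ge0$. In the same way $\Theta\le m$ for $y\le0$.

If $m>0$, then $\Theta$ attains its maximum at an interior point of $\calD$, so
$\Theta\equiv m$, contrary to its boundary values. Hence $\Theta\le0$. The same
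argument applies to $-\Theta$. Thus $\Theta\equiv0$, and the level curves are
circles. \qed

\begin{remark}
Sections~\ref{sec:chords} and~\ref{sec:area} serve only to avoid the curvature
estimate of \cite{MR}. In \cite{HKS} that estimate is shown to bound $\omega$ and
its derivatives, and with these bounds \eqref{eq:sublinear} is immediate from
\eqref{eq:K} below.
\end{remark}

\section{Minimal annuli and their frames}\label{sec:frame}

\noindent{\bf Parametrization by the height.}
The facts in this section are standard, compare \cite{Ha,HKS}. We include the
proofs. We abbreviate $c=\cosh\omega$ and $s=\sinh\omega$.

\begin{proposition}\label{prop:param}
There are $\tau>0$ and a conformal diffeomorphism $X:\C/\tau\Z\to A$ of the form
$X(z)=(G(z),y)$. There are a smooth solution $\omega:\C/\tau\Z\to\R$ of
\eqref{eq:sinh} and a positive orthonormal frame $(G,T,N)$ of $\R^3$ such that
\begin{equation}\label{eq:frame}
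G_x=cT,\qquad G_y=sN,\qquad T_x=-\omega_yN-cG,\qquad T_y=\omega_xN .
\end{equation}
\end{proposition}

\begin{proof}
The height $h$ is a proper harmonic function on $A$, so on each end it tends to
$+\infty$ or to $-\infty$. It has no extremum, so both signs occur. By
uniformization $A$ is conformal to $(\R/\Z)\times I$ for an open interval $I$. The
mean of $h$ over the circle at $y\in I$ is an affine function of $y$, unbounded
above and below. Hence $I=\R$, and after an affine change of the coordinate $z$ we
have $A\cong\C/\tau\Z$ with this mean equal to $y$.

The Fourier coefficients of $h(\cdot,y)$ satisfy $h_n''=(2\pi n/\tau)^2h_n$. For
large $|y|$ the function $h(\cdot,y)$ does not change sign, so $|h_n(y)|\le|y|$.
Therefore $h_n=0$ for $n\ne0$, and $h=y$.

Conformality now says that $G_x\perp G_y$ and $|G_x|^2=|G_y|^2+1$. Put
$T=G_x/|G_x|$ and $N=G\times T$, and define $\omega$ by $G_y=\sinh\omega\,N$. Then
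$G_x=cT$. The $N$-component of $G_{xy}=G_{yx}$ gives
$\langle T_y,N\rangle=\omega_x$. By minimality $G$ is a harmonic map, so
$\langle\Delta G,N\rangle=0$, which gives $\langle T_x,N\rangle=-\omega_y$.
Together with $\langle dT,G\rangle=-\langle T,dG\rangle$ this proves
\eqref{eq:frame}. The $N$-component of $T_{xy}=T_{yx}$ is \eqref{eq:sinh}.
\end{proof}

In particular the induced metric is $c^2|dz|^2$, and
\begin{equation}\label{eq:K}
k_g=-\frac{\omega_y}{c},\qquad
\calK(y)=\int_0^\tau|T_x|\,dx=\int_0^\tau\sqrt{\omega_y^2+c^2}\,dx .
\end{equation}

\noindent{\bf The quaternionic frame.}
Identify $\R^3$ with the span of the quaternions $\mi,\mj,\mk$, and $\C$ with
$\R+\R\mi$. Note that $\mk\zeta=\bar\zeta\mk$ for $\zeta\in\C$. The frame lifts
to a smooth map $F$ from $\C$ to the unit quaternions with
\[
G=F\mi F^{-1},\quad T=F\mj F^{-1},\quad N=F\mk F^{-1},\qquad F(z+\tau)=\pm F(z).
\]
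The commutator of two imaginary quaternions is twice their cross product, so
\eqref{eq:frame} becomes
\begin{equation}\label{eq:F}
2F^{-1}dF=\mi\theta+\mu\mk,\qquad
\theta=\omega_x\,dy-\omega_y\,dx,\qquad \mu=c\,dx+\mi s\,dy .
\end{equation}

\section{The conformal angle and its elliptic equation}\label{sec:angle}

\noindent{\bf Comparison of two frames.}
For $z_1,z_2\in\C$ define $a,b\in\C$ by
\[
R=F(z_1)^{-1}F(z_2)=a+b\mk,\qquad |a|^2+|b|^2=1 .
\]
An index $1$ or $2$ on a function or form means that it is taken at $z_1$ or $z_2$.
Exchanging the two points inverts $R$, and so replaces $(a,b)$ by $(\bar a,-b)$.
The chord joining $G_1$ to $G_2$ has length
\begin{equation}\label{eq:chord}
|G_1-G_2|=|\mi R-R\mi|=2|b| .
\end{equation}
By \eqref{eq:F} we have $2\,dR=R(\mi\theta_2+\mu_2\mk)-(\mi\theta_1+\mu_1\mk)R$,
that is,
\begin{equation}\label{eq:ab}
\begin{aligned}
2\,da&=\mi(\theta_2-\theta_1)a+\bar b\mu_1-b\bar\mu_2,\\
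2\,db&=-\mi(\theta_1+\theta_2)b-\bar a\mu_1+a\mu_2 .
\end{aligned}
\end{equation}
Setting $z_1=x_1+\mi y$ and $z_2=x_2+\mi y$ makes $a$ and $b$ functions on $\calD$.
We write $\xi=x_2-x_1$. Since $A$ is embedded, \eqref{eq:chord} shows that $b\ne0$
for $0<\xi<\tau$.

The next lemma defines $\Theta$; the description by circles given in the
introduction will not be needed. Its proof is modelled on Hopf's proof of the
theorem of turning tangents.

\begin{lemma}\label{lem:angle}
There is a smooth function $\Theta:\calD\to\R$ which vanishes on $\partial\calD$
and satisfies $b=|b|\,e^{-\mi\Theta/2}$.
\end{lemma}

\begin{proof}
We work on the slab $\{0\le\xi\le\tau\}\subset\R^3$, which is simply connected. On
its boundary $b=0$ and $a=\pm1$, with $a=1$ for $\xi=0$. There
$b_{x_2}=ac_2/2\ne0$ by \eqref{eq:ab}. Hence $\tilde b=b/\sin(\pi\xi/\tau)$ extends
to a smooth nowhere vanishing function on the slab, positive for $\xi=0$. Let
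$\Theta=-2\arg\tilde b$, with the branch which vanishes for $\xi=0$.

The map $\iota(x_1,x_2,y)=(x_2,x_1+\tau,y)$ preserves the slab and exchanges its
two boundary planes. Since $\tilde b\circ\iota=\pm\tilde b$, the function
$\Theta\circ\iota-\Theta$ is a constant $\lambda$. The translation $\iota^2$ by
$(\tau,\tau,0)$ preserves the plane $\xi=0$, where $\Theta=0$, so $2\lambda=0$.
Thus $\Theta\circ\iota=\Theta$. It follows that $\Theta$ vanishes for $\xi=\tau$
and descends to $\calD$.
\end{proof}

\noindent{\bf The equation.}
On the interior of $\calD$ put
\[
\phi=-2\log|b|\ \ge0,\qquad \kappa=\frac{\re(a^2)+s_1s_2}{c_1c_2},
\]
and define $L$ by \eqref{eq:L}.

\begin{theorem}\label{thm:identity}
On the interior of $\calD$ we have $|\kappa|<1$ and
\[
L\Theta=0,\qquad L\phi=\tfrac12(\cosh2\omega_1+\cosh2\omega_2).
\]
\end{theorem}

\begin{proof}
The first claim follows from
$c_1c_2-|s_1s_2|=\cosh(|\omega_1|-|\omega_2|)\ge1>|a|^2$.

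Let $z_1=x_1+\mi y_1$ and $z_2=x_2+\mi y_2$ vary independently near a pair with
$b\ne0$. Let $\Phi$ be a local branch of $-2\log b$, and put $p=\bar a/b$ and
$q=a/b$. From \eqref{eq:ab} and $pq+\bar b/b=b^{-2}$ we get
\begin{align}
d\Phi&=\mi(\theta_1+\theta_2)+p\mu_1-q\mu_2,\label{eq:dPhi}\\
2\,dp&=\frac{2\,d\bar a}{b}+p\,d\Phi
=2\mi p\,\theta_1+\bar\mu_1+p^2\mu_1-\frac{\mu_2}{b^2}.\notag
\end{align}
In components, with the derivatives of $\omega$ taken at $z_1$,
\begin{align*}
\Phi_{x_1}&=-\mi\omega_y+c_1p,&
p_{x_1}&=-\mi\omega_yp+\frac{c_1}{2}(p^2+1),&
p_{x_2}&=-\frac{c_2}{2b^2},\\
\Phi_{y_1}&=\mi\omega_x+\mi s_1p,&
p_{y_1}&=\mi\omega_xp+\frac{\mi s_1}{2}(p^2-1),&
p_{y_2}&=-\frac{\mi s_2}{2b^2}.
\end{align*}
Differentiating the first column gives
\begin{align*}
\Phi_{x_1x_1}&=-\mi\omega_{xy}+(s_1\omega_x-\mi c_1\omega_y)p+\tfrac12c_1^2(p^2+1),&
\Phi_{x_1x_2}&=-\frac{c_1c_2}{2b^2},\\
\Phi_{y_1y_1}&=\mi\omega_{xy}-(s_1\omega_x-\mi c_1\omega_y)p-\tfrac12s_1^2(p^2-1),&
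\Phi_{y_1y_2}&=\frac{s_1s_2}{2b^2}.
\end{align*}
Hence $\Phi_{x_1x_1}+\Phi_{y_1y_1}=\frac12(p^2+\cosh2\omega_1)$. Exchanging the two
points changes $\Phi$ by a constant and $p$ into $-q$, so also
$\Phi_{x_2x_2}+\Phi_{y_2y_2}=\frac12(q^2+\cosh2\omega_2)$.

Now restrict to $y_1=y_2=y$, where $\partial_y=\partial_{y_1}+\partial_{y_2}$ and
we may take $\Phi=\phi+\mi\Theta$. Since $\frac12(p^2+q^2)=\re(a^2)/b^2$,
\[
L\Phi=\tfrac12(\cosh2\omega_1+\cosh2\omega_2)
+\frac{\re(a^2)+s_1s_2-\kappa\,c_1c_2}{b^2}.
\]
The last term vanishes by the choice of $\kappa$. As $L$ has real coefficients, the
real and imaginary parts of this identity are the two equations claimed.
\end{proof}

\noindent{\bf The angle on a single level curve.}
The imaginary part of \eqref{eq:dPhi} gives
\begin{equation}\label{eq:dTheta}
\Theta_{x_1}=c_1\bigl(k_g(z_1)+\im p\bigr),\qquad
\Theta_{x_2}=c_2\bigl(k_g(z_2)-\im q\bigr).
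\end{equation}

\begin{lemma}\label{lem:circles}
If $\Theta\equiv0$, then every level curve is a round circle.
\end{lemma}

\begin{proof}
In this case $b$ is real, so $p=\bar q$. Then \eqref{eq:dTheta} gives
$k_g(z_1)=\im q=k_g(z_2)$ for any two distinct points of a level curve.
\end{proof}

The next proof adapts the known fact that the direction of a chord with one fixed
end turns by no more than the total curvature, compare \cite{EWW}.

\begin{lemma}\label{lem:total}
We have $|\Theta(x_1,x_2,y)|\le3\,\calK(y)$ on $\calD$.
\end{lemma}

\begin{proof}
Fix $x_1$ and $y$. A prime denotes the derivative in $x_2\in(x_1,x_1+\tau)$, and
$c$, $k_g$, $T$ are taken at $z_2$. Write $G_2-G_1=\rho E$ with $\rho=2|b|$ and
$|E|=1$, and let $\beta$ be the angle between $E$ and $T$. A chord is not tangent
to the sphere, so $\beta$ is smooth with values in $(0,\pi)$. Also $\beta\to0$ as
$x_2\downarrow x_1$. We have
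\[
\rho'=c\cos\beta,\qquad E'=\frac c\rho\,(T-\cos\beta\,E).
\]
The real part of \eqref{eq:dPhi} gives $-c\re q=\phi'=-2\rho'/\rho$, so
$\re q=2\cos\beta/\rho$. Since $|q|\le1/|b|=2/\rho$, it follows that
$|\im q|\le2\sin\beta/\rho$.

Differentiating $\cos\beta=\langle E,T\rangle$ and using $T'\perp T$, we find
\[
-\beta'\sin\beta=\frac c\rho\sin^2\beta+\langle E,T'\rangle
\ge\frac c\rho\sin^2\beta-|T'|\sin\beta .
\]
Thus $c\sin\beta/\rho\le|T'|-\beta'$. With $c|k_g|\le|T'|$ and \eqref{eq:dTheta}
this yields $|\Theta'|\le3|T'|-2\beta'$. We integrate from $x_1$, where $\Theta$ and
$\beta$ vanish, and use $\beta\ge0$.
\end{proof}

\section{Lower bound for the chords}\label{sec:chords}

Let $\sigma(P,Q)$ denote the distance in $\SY^2\times\R$, and let
$A_+=A\cap\{y\ge0\}$. We write $\nabla_A$ and $\Delta_A$ for the gradient and
Laplacian of the induced metric.

\medskip
\noindent{\bf Second variation of the distance.}
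Suppose that $0<\sigma(P,Q)<\pi$, so that $\sigma$ is smooth near $(P,Q)$. Identify
the tangent spaces along the minimizing geodesic $\gamma:[0,1]\to\SY^2\times\R$ from
$P$ to $Q$ by parallel transport, and let $E$ be its unit tangent. For vectors $v$
at $P$ and $w$ at $Q$, the function $\psi(t)=\sigma(\exp_Ptv,\exp_Qtw)^2$ satisfies
\[
\psi'(0)=2\sigma\langle w-v,E\rangle,\qquad \psi''(0)\le2|w-v|^2 .
\]
Indeed, $\psi(t)$ is at most the energy $\int_0^1|\gamma_t'(u)|^2du$ of the curve
$\gamma_t(u)=\exp_{\gamma(u)}\bigl(t((1-u)v+uw)\bigr)$, with equality at $t=0$. Both
claims now follow from the variation formulas for the energy, because the sectional
curvature is nonnegative. Since $\sqrt\sigma=\psi^{1/4}$ along these geodesics, the
Hessian of $\sqrt\sigma$ on $(\SY^2\times\R)^2$ satisfies
\begin{equation}\label{eq:hess}
\operatorname{Hess}\sqrt\sigma\,\bigl((v,w),(v,w)\bigr)
\le\frac{2|w-v|^2-3\langle w-v,E\rangle^2}{4\sigma^{3/2}} .
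\end{equation}

\begin{lemma}\label{lem:holder}
Let $f$ be a harmonic function on $A$ with $|f|\le1$ and $|\nabla_Af|\le\ell$ on
$A_+$, and suppose that $f\to0$ uniformly as $y\to+\infty$. Then there is a
constant $\Lambda$ such that
\[
|f(P)-f(Q)|\le\Lambda\sqrt{\sigma(P,Q)}\qquad\text{for all }P,Q\in A_+ .
\]
\end{lemma}

\begin{proof}
Since $A$ is embedded, $f$ is Lipschitz with respect to $\sigma$ on the compact set
$A\cap\{0\le y\le1\}$. All other points of $A_+$ have distance at least $1$ from
$\partial A_+$. So we can choose $\Lambda>0$ with $\Lambda^2\ge8(\ell+1)$ such that
\[
Z(P,Q)=f(P)-f(Q)-\Lambda\sqrt{\sigma(P,Q)}
\]
is nonpositive whenever $P$ or $Q$ lies on $\partial A_+$. We claim that $Z\le0$ on
$A_+\times A_+$.

Suppose that $Z$ takes a value $2\delta>0$. Then $\delta\le1$. Where $Z>0$ we have
$\sigma\le4/\Lambda^2\le1/2$, so the heights of the two points differ by at most
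$1/2$. As $f\to0$, the set $\{Z\ge\delta\}$ is compact. Outside this set the function
\[
\tilde Z(P,Q)=Z(P,Q)+\delta e^{-y(P)}
\]
is less than $2\delta$, so it attains its maximum at a pair $(P,Q)$ with
$Z(P,Q)\ge\delta$. Neither point lies on $\partial A_+$, and
$0<\sigma(P,Q)\le4/\Lambda^2$.

The first derivatives of $\tilde Z$ vanish at $(P,Q)$. Hence the projections of $E$
to $T_PA$ and to $T_QA$ have length at most
\[
\frac{2\sqrt\sigma}{\Lambda}(\ell+1)\le\frac{4(\ell+1)}{\Lambda^2}\le\frac12 .
\]
We can therefore choose unit normals $n_P,n_Q$ of $A$ whose inner products with $E$
are at least $\sqrt3/2$. The unit vector $\nu=(n_P+n_Q)/|n_P+n_Q|$ then also
satisfies $\langle\nu,E\rangle\ge\sqrt3/2$. The reflection
$Sv=v-2\langle v,\nu\rangle\nu$ sends $n_P$ to $-n_Q$, so it maps $T_PA$
isometrically onto $T_QA$. Since $Sv-v$ is a multiple of $\nu$,
\[
3\langle Sv-v,E\rangle^2\ge\tfrac94|Sv-v|^2 .
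\]
By \eqref{eq:hess}, the ambient Hessian of $\sqrt\sigma$ is nonpositive in every
direction $(v,Sv)$.

Let $v_1,v_2$ be an orthonormal basis of $T_PA$, and sum the Hessian of $\tilde Z$
on $A\times A$ over the directions $(v_1,Sv_1)$ and $(v_2,Sv_2)$. At a maximum this
sum is nonpositive. For the term $\sqrt\sigma$, the intrinsic and ambient sums differ
by the derivative of $\sqrt\sigma$ along the mean curvature vectors of $A$ at $P$ and
$Q$, which are zero. Since $f$ and $y$ are harmonic, we obtain
\[
0\ge\Delta_Af(P)-\Delta_Af(Q)+\delta\,(\Delta_Ae^{-y})(P)
=\frac{\delta\,e^{-y(P)}}{\cosh^2\omega(P)}>0 .
\]
This contradiction proves the claim. Exchanging $P$ and $Q$ gives the lemma.
\end{proof}

\begin{proposition}\label{prop:chord}
For $\tau/4\le\xi\le3\tau/4$ we have $0\le\phi(x_1,x_2,y)\le C(1+|y|)$.
\end{proposition}

\begin{proof}
Let $\ell=2\pi/\tau$. The real and imaginary parts of $e^{\mi\ell z}$ are harmonic on
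$A$ and bounded by $e^{-\ell y}$, and their gradients have length
$\ell e^{-\ell y}/c$. So Lemma~\ref{lem:holder} applies to both. For $\xi$ in the
given range $|e^{\mi\ell x_1}-e^{\mi\ell x_2}|^2\ge2$. The spherical distance is at
most $\pi/2$ times the chord length \eqref{eq:chord}. Hence for $y\ge0$
\[
2e^{-2\ell y}\le|e^{\mi\ell z_1}-e^{\mi\ell z_2}|^2
\le C\sigma\bigl(X(z_1),X(z_2)\bigr)\le C\pi|b| .
\]
Taking logarithms gives the claim for $y\ge0$. For $y\le0$ we apply this to the mirror
image of $A$, parametrized by $z\mapsto(G(\bar z),y)$.
\end{proof}

\section{Growth of area and total curvature}\label{sec:area}

In this section integrals are taken over subsets of $\C/\tau\Z$ with respect to
$dx\,dy$, and $\nabla$ is the flat gradient.

\medskip
\noindent{\bf Area.}
We use the equation for $\phi$ to bound the Green potential of $\cosh2\omega$.

\begin{proposition}\label{prop:area}
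For all $t\in\R$ we have $\displaystyle\int_{|y-t|\le2}c^2\le C(1+|t|)$.
\end{proposition}

\begin{proof}
Let $r=\tau/16$ and $B=\{|y-t|\le r\}\subset\C/\tau\Z$. Let $u$ solve
\[
\Delta u=-\tfrac12\cosh2\omega\ \text{ in }B,\qquad u=0\ \text{ on }\partial B,
\]
and let $U=u(x_0,y_0)\ge0$ be its maximum. The set
\[
\calD_t=\{|\xi-\tau/2|\le4r,\ |y-t|\le r\}
\]
is compact and lies in the interior of $\calD$. By Proposition~\ref{prop:chord}, the
maximum $M$ of $\phi$ on $\calD_t$ is at most $C(1+|t|)$. On $\calD_t$ consider
\[
W=\phi+u(x_1,y)+\frac{U}{16r^2}\Bigl(4(y-t)^2-(\xi-\tau/2)^2\Bigr).
\]
The operator $L$ sends the expression in large brackets to $4+4\kappa>0$, and it
sends $u(x_1,y)$ to $-\frac12\cosh2\omega_1$. So $LW>0$ by
Theorem~\ref{thm:identity}, and $W$ attains its maximum on $\partial\calD_t$.

Where $|y-t|=r$ we have $u=0$, so $W\le M+U/4$. Where $|\xi-\tau/2|=4r$ we have
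$W\le M+U+(U/4-U)=M+U/4$. Since $\phi\ge0$,
\[
U\le W(x_0,x_0+\tau/2,y_0)\le M+U/4 .
\]
Hence $U\le4M/3$.

Both $u$ and $\eta=r^2-(y-t)^2$ vanish on $\partial B$, so Green's formula gives
\[
\frac12\int_B\eta\cosh2\omega=-\int_Bu\,\Delta\eta=2\int_Bu\le4r\tau U\le C(1+|t|).
\]
We have $\cosh2\omega\ge c^2$, and $\eta\ge3r^2/4$ for $|y-t|\le r/2$. This proves
the estimate for bands of height $r$. A number of such bands depending only on $\tau$
covers $\{|y-t|\le2\}$.
\end{proof}

\noindent{\bf Total curvature.}
An integration by parts in the sinh-Gordon equation supplies the last ingredient of
Section~\ref{sec:proof}.

\begin{proposition}\label{prop:curv}
The total curvature of the level curves satisfies \eqref{eq:sublinear}.
\end{proposition}

\begin{proof}
Choose a smooth function $\chi(y)$ with values in $[0,1]$ and $|\chi'|\le2$, equal to
$1$ for $|y-t|\le1$ and to $0$ for $|y-t|\ge2$. The function $g=\arctan(\sinh\omega)$
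satisfies $|g|\le2$ and $\nabla g=\nabla\omega/c$. Multiplying \eqref{eq:sinh} by
$\chi^2g$ and integrating by parts, we get
\[
\int\chi^2\frac{|\nabla\omega|^2}{c}
=\int\bigl(\chi^2g\,sc-2\chi\chi'g\,\omega_y\bigr)
\le\int_{|y-t|\le2}\Bigl(2c^2+\chi^2\frac{\omega_y^2}{2c}+32c\Bigr).
\]
We absorb the middle term on the left and use $c\le c^2$. With $B=\{|y-t|\le1\}$,
Proposition~\ref{prop:area} gives $\int_B\omega_y^2/c\le C(1+|t|)$. By the
Cauchy--Schwarz inequality,
\begin{gather*}
\int_Bc\le\Bigl(2\tau\int_Bc^2\Bigr)^{1/2}\le C(1+|t|)^{1/2},\\
\int_B|\omega_y|\le\Bigl(\int_B\frac{\omega_y^2}{c}\Bigr)^{1/2}
\Bigl(\int_Bc\Bigr)^{1/2}\le C(1+|t|)^{3/4}.
\end{gather*}
By \eqref{eq:K}, the left side of \eqref{eq:sublinear} is at most the sum of these
two integrals.
\end{proof}

\end{document}
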